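\documentclass[a4paper,12pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\def\re{\mathrm{Re\,}}
\def\im{\mathrm{Im\,}}
\def\ca{\mathbf{a}}
\def\cb{\mathbf{b}}
\def\cc{\mathbf{c}}
\def\ru{\mathrm{u}}
\def\rv{\mathrm{v}}
\def\rp{\mathrm{p}}
\def\rq{\mathrm{q}}
\def\fP{\mathfrak{P}}
\allowdisplaybreaks

\begin{document}
\title[Fourth Painlev\'e transcendents]
{Elliptic asymptotics of the fourth Painlev\'e transcendents.
A short proof by way of their zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the elliptic asymptotic representation of the
general fourth Painlev\'e transcendent, announced by Kapaev and
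established by Shimomura. The monodromy problem is solved only at the zeros
of the transcendent, by WKB estimates on three explicit paths. The error
term is $O(x^{-1})$.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sc1}

Let $\alpha,\beta\in\mathbb{C}$. We study the fourth Painlev\'e equation
\begin{equation*}
\tag*{P$_\mathrm{IV}$}
y''=\frac{(y')^2}{2y}+\frac32y^3+4xy^2+(2x^2-4\alpha+\beta)y-\frac{\beta^2}{2y}
\end{equation*}
by means of Kitaev's linear system \cite{Ki1}
\begin{align}\label{1.1}
&\frac{d\Psi}{d\xi}=\mathcal{A}\Psi,\quad
\mathcal{A}=\Bigl(\frac{\xi^3}2+(x+y)\xi+\frac{\alpha}{\xi}\Bigr)\sigma_3
+i\begin{pmatrix}0&\xi^2\ru+\rp\\ \xi^2\rv+\rq&0\end{pmatrix},
\\ \notag
&y=\ru\rv,\qquad \beta=\rp\rv+\rq\ru-2xy-y^2 .
\end{align}
Its isomonodromy deformation is the flow
\begin{equation}\label{1.2}
\begin{aligned}
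\ru'&=\rp-2x\ru, &\qquad \rp'&=2y\rp-(2\alpha-1)\ru,\\
\rv'&=2x\rv-\rq, & \rq'&=-2y\rq+(2\alpha+1)\rv,
\end{aligned}
\end{equation}
along which $\beta$ is constant and $y$ solves P$_\mathrm{IV}$.

In a generic direction a general solution of P$_\mathrm{IV}$ is asymptotic to
$x$ times an elliptic function of $x^2/2$, and the phase shift is an explicit
function of the Stokes coefficients of \eqref{1.1}. This was announced by
Kapaev \cite{Ka}. The case $\alpha=0$, $0<\arg x<\pi/4$ was treated by
Vereshchagin \cite{V}. The only proof for all $\alpha,\beta$ known to us is due
to Shimomura \cite{Sh}. Following the scheme developed for P$_\mathrm{I}$ and
P$_\mathrm{II}$ (see \cite{Ki3}, \cite{N}), he solves the direct monodromy
problem at every point of a strip, matching WKB and Airy solutions along the
Stokes graph. He inverts the outcome with the $\vartheta$-function, computes a
correction function, and then applies Kitaev's justification theorem
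\cite{Ki2}. Other approaches to Painlev\'e asymptotics include nonlinear
steepest descent, used for P$_\mathrm{II}$ in \cite{IK2}, and exact WKB
analysis, used for zero-parameter solutions in \cite{ALM}.

The proof given here rests on three observations.
\par
(i) It is enough to locate the zeros of $y$. They lie near a lattice in the
$x^2$-plane, and over the bounded distance between lattice points the elliptic
approximation follows from Gronwall's inequality. At a zero, \eqref{1.1} is a
scalar equation without apparent singularities.
\par
(ii) For this scalar equation the Stokes coefficients can be read off along two
straight lines and one broken line, none of which meets a turning point.
\par
(iii) The periods are hypergeometric functions. Euler's integral bounds their
arguments, and these bounds both solve the Boutroux equations and show that the
WKB estimate holds on the three paths.
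\par\noindent
Stokes graphs, Airy functions, the $\vartheta$-function, the correction
function and the justification theorem are therefore not needed. No result of
\cite{Sh} is used. The further material of \cite{Sh} on the correction function
and on trigonometric limits is not treated here.

Several of the tools are borrowed. The reduction to an anharmonic oscillator at
a pole or a zero goes back to Its and Novokshenov \cite{IN}. Masoero \cite{M},
\cite{MD} combined it with WKB quantisation conditions to locate the poles of
the tritronqu\'ee solution of P$_\mathrm{I}$. Masoero and Roffelsen \cite{MR}
did the same for rational solutions of P$_\mathrm{IV}$, with an oscillator
equivalent to \eqref{3.6} below. These are the works closest to ours in method.
The comparison with an autonomous equation is Boutroux's \cite{B} (see also
\cite{St}), and the use of a fixed point theorem to reach prescribed monodromy
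data is in the spirit of \cite{Ki2}. The WKB estimate is Olver's \cite{O}.
The expression of cross-ratios of recessive solutions by periods is familiar
from exact WKB analysis \cite{A}, and the differential equation for the periods
is a classical device (cf.~\cite{DJ} for P$_\mathrm{I}$).

Section \ref{sc2} states the results. Section \ref{sc3} contains a uniqueness
statement and the scalar equation. The paths are constructed in
Section \ref{sc4}, and the Stokes coefficients are computed in
Section \ref{sc5}. The theorems are proved in Section \ref{sc6}.
Section \ref{sc7}, which does not depend on Sections \ref{sc3}--\ref{sc6},
deals with the periods and the Boutroux equations.

We use the following symbols:
\par
(1) $\sigma_1=\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$,
$\sigma_3=\bigl(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\bigr)$;
\par
(2) $A_0=\frac8{27}$, and
$\mathcal{D}_0=\mathbb{C}\setminus((-\infty,0]\cup[A_0,\infty))$;
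\par
(3) $f\sim g$ means $f/g\to1$, and $f\propto g$ means that $f$ is a nonzero
constant multiple of $g$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Results}\label{sc2}

\subsection{Monodromy data and the elliptic curve}
We take the following standard facts from \cite{Ki1}, \cite[Section 2]{IK1} and
\cite[Chapter 1]{FIKN}. Put
$g(\xi)=\frac18\xi^4+\frac12x\xi^2+(\alpha-\beta)\ln\xi$. For each
$k\in\mathbb{Z}$, system \eqref{1.1} has a unique solution with an asymptotic
expansion
\[
\Psi_k(\xi)=(I+m_1\xi^{-1}+m_2\xi^{-2}+\cdots)e^{g(\xi)\sigma_3},\qquad
\xi\to\infty,\quad |\arg\xi+\tfrac\pi8-\tfrac{\pi}4k|<\tfrac\pi4,
\]
where the $m_j$ do not depend on $k$. One has $\Psi_{k+1}=\Psi_kS_k$, with
$S_k=\bigl(\begin{smallmatrix}1&s_k\\0&1\end{smallmatrix}\bigr)$ for odd $k$ and
$S_k=\bigl(\begin{smallmatrix}1&0\\s_k&1\end{smallmatrix}\bigr)$ for even $k$.
The Stokes coefficients $s_k$ are holomorphic in $(x,\ru,\rp,\rv,\rq)$ and
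constant along \eqref{1.2}. The symmetry
\begin{equation}\label{2.1}
\Psi_{k+4}(e^{\pi i}\xi)=\sigma_3\Psi_k(\xi)\sigma_3e^{\pi i(\alpha-\beta)\sigma_3}
\end{equation}
determines all $s_k$ from $\mathbf{s}=(s_1,s_2,s_3,s_4)$, which satisfies
\begin{equation}\label{2.2}
((1+s_1s_2)(1+s_3s_4)+s_1s_4)e^{-\pi i(\alpha-\beta)}
-(1+s_2s_3)e^{\pi i(\alpha-\beta)}=-2i\sin\pi\alpha .
\end{equation}
Conjugating \eqref{1.1} by $c^{\sigma_3}$, $c\ne0$, leaves $y$ unchanged and
multiplies $s_k$ by $c^{\pm2}$, the sign alternating with $k$. We also use the
fact that every solution of P$_\mathrm{IV}$ is meromorphic on $\mathbb{C}$
\cite[Chapter 1]{GLS}.

For $\mathbf{s}$ satisfying \eqref{2.2}, let $y(\mathbf{s},x)$ be the solution
of P$_\mathrm{IV}$ with Stokes coefficients $\mathbf{s}$, and write
\[
X=(1+s_1s_2)(1+s_2s_3)-1 .
\]

Consider the elliptic curve
\[
w^2=\zeta^2(\zeta+2)^2+4A\zeta,\qquad A\in\mathcal{D}_0 .
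\]
For $0<A<A_0$ its branch points are $0$ and
$\zeta_5<-2<\zeta_3<-\frac23<\zeta_1<0$. Cut the plane along
$[\zeta_5,\zeta_3]$ and $[\zeta_1,0]$, and call the sheet on which
$w\sim\zeta^2$ the upper one. The cycle $\ca$ goes clockwise round
$[\zeta_5,\zeta_3]$ on the upper sheet. The cycle $\cb$ goes from $\zeta_3$ to
$\zeta_1$ on the upper sheet and returns on the lower one. Both are carried to
all $A\in\mathcal{D}_0$ by continuity. Set
\[
J_{\cc}(A)=\int_{\cc}\frac{w}{\zeta}\,d\zeta,\qquad
\Omega_{\cc}(A)=\int_{\cc}\frac{d\zeta}{w}\qquad(\cc=\ca,\cb).
\]
For $\phi\notin\frac\pi4\mathbb{Z}$ the Boutroux equations
\begin{equation}\label{2.3}
\re e^{2i\phi}J_{\ca}(A)=\re e^{2i\phi}J_{\cb}(A)=0
\end{equation}
have exactly one solution $A_\phi\in\mathcal{D}_0$
(Proposition \ref{prop7.2}). When no argument is written, $J_\cc$ and
$\Omega_\cc$ are taken at $A_\phi$. Let $\fP(z)=\fP(z;A_\phi)$ be defined by
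\[
z=\int_0^{\fP(z)}\frac{d\zeta}{w}.
\]
It is an even elliptic function of order two with period lattice
$\mathcal{L}=\Omega_\ca\mathbb{Z}+\Omega_\cb\mathbb{Z}$, and its poles form the
set $\mathcal{P}=\pm\frac13\Omega_\cb+\mathcal{L}$ (Proposition \ref{prop7.3}).

\subsection{Solutions for $0<|\phi|<\pi/4$}
Write $x=e^{i\phi}\sqrt{2t}$. Given $\chi\in\mathbb{C}$, we say that
$y$ \emph{has phase shift $\chi$ in the direction $\phi$} if the following
holds. For all $\kappa_0,\delta_0>0$ there is $t_\infty$ such that
\begin{equation}\label{2.4}
y(x)=x\bigl(\fP(\tfrac12x^2+\chi)+O(t^{-1})\bigr)
=x\,\fP\bigl(\tfrac12x^2+\chi+O(t^{-1/2})\bigr)
\end{equation}
uniformly in the cheese-like strip
\begin{equation}\label{2.5}
\re t>t_\infty,\qquad|\im t|<\kappa_0,\qquad
\mathrm{dist}(\tfrac12x^2+\chi,\mathcal{P})\ge\delta_0 .
\end{equation}
Only the class of $\chi$ modulo $\mathcal{L}$ matters, so the branches of the
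logarithms below are arbitrary.

\begin{thm}\label{thm2.1}
Let $-\pi/4<\phi<0$, $X\neq0$ and $1+s_1s_2\ne0$. Then in the direction $\phi$
the solution $y(\mathbf{s},x)$ has phase shift
\[
\chi_-=\frac{\Omega_\ca}{2\pi i}\ln X-\frac{\Omega_\cb}{2\pi i}\ln(1+s_1s_2)
+\frac{\Omega_\cb}3(\alpha-\beta).
\]
\end{thm}

\begin{thm}\label{thm2.2}
Let $0<\phi<\pi/4$, $X\neq0$ and $1+s_2s_3\ne0$. Then in the direction $\phi$
the solution $y(\mathbf{s},x)$ has phase shift
\[
\chi_+=\frac{\Omega_\ca}{2\pi i}\ln X+\frac{\Omega_\cb}{2\pi i}\ln(1+s_2s_3)
+\frac{\Omega_\cb}3(\alpha-\beta).
\]
\end{thm}

\begin{rem}\label{rem2.1}
These statements contain Theorems 2.1, 2.2 and Corollary 2.3 of \cite{Sh}, with
the value $\frac12$ for the unspecified exponent $\delta$ in $O(t^{-\delta})$.
The function $\mathrm{P}(u;A_\phi)$ of \cite{Sh} is $e^{i\phi}\fP(e^{i\phi}u)$,
and its periods and phase shifts are $e^{-i\phi}$ times ours. The holes
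$|x-\sigma|<\delta_0$ removed in \cite{Sh} contain those of \eqref{2.5} when
$t$ is large. Shimomura points out that his sign of $\ln X$ differs from that
in \cite{Ka}. Our computation confirms his sign.
\end{rem}

\subsection{Solutions in general directions}

\begin{thm}\label{thm2.3}
Let $n\in\mathbb{Z}$ and $0<|\phi-\pi n/2|<\pi/4$. Put
\[
X_n=(1+s_{n+1}s_{n+2})(1+s_{n+2}s_{n+3})-1,\quad
\ell_n=\begin{cases}\ln(1+s_{n+1}s_{n+2}),&\phi<\pi n/2,\\
-\ln(1+s_{n+2}s_{n+3}),&\phi>\pi n/2,\end{cases}
\]
and suppose that $X_n\ne0$ and that $\ell_n$ is finite. Then in the direction
$\phi$ the solution $y(\mathbf{s},x)$ has phase shift
\[
\chi_n=\frac{(-1)^n}{2\pi i}(\Omega_\ca\ln X_n-\Omega_\cb\ell_n)
+\frac{\Omega_\cb}3(\alpha-\beta).
\]
\end{thm}

\begin{rem}\label{rem2.2}
For even $n$ this agrees with \cite[Theorem 2.4]{Sh}. The factor $(-1)^n$ is
absent there. It is needed because a quarter turn of $x$ changes the sign of
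$x^2$; see Section \ref{ssc6.3}.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Basic facts}\label{sc3}

\subsection{Monodromy data}
Let $D_k$ be the sector $|\arg\xi-\pi k/4|<\pi/8$, and let $f_k$ be the column
of $\Psi_k$ that decays in $D_k$. Thus $\Psi_k=(f_k,f_{k-1})$ for odd $k$ and
$\Psi_k=(f_{k-1},f_k)$ for even $k$. The Stokes relations read
$f_{k+1}=f_{k-1}+s_kf_k$. With $s_*=s_1+s_3+s_1s_2s_3$ they give
\begin{equation}\label{3.1}
f_3=s_2f_0+(1+s_1s_2)f_1,\qquad f_4=(1+s_2s_3)f_0+s_*f_1,\qquad X=s_2s_* .
\end{equation}
They also show that $1+s_ks_{k+1}$ is a cross-ratio of the lines
$\mathbb{C}f_j$:
\begin{equation}\label{3.2}
1+s_ks_{k+1}=\frac{\det(f_{k+2},f_{k-1})\det(f_k,f_{k+1})}
{\det(f_k,f_{k-1})\det(f_{k+2},f_{k+1})} .
\end{equation}

\begin{prop}\label{prop3.1}
If $X\ne0$, then $y$ is determined by $\alpha$, $\beta$, $s_1s_2$ and $s_2s_3$.
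\end{prop}

\begin{proof}
Once $y$ is known, \eqref{1.2} is linear, so its solutions continue along every
path avoiding the poles of $y$. It is therefore enough to compare two systems
\eqref{1.1}, with matrices $\mathcal{A}$ and $\tilde{\mathcal{A}}$, at the same
$x$. Since $s_2\ne0$, after a diagonal conjugation they have the same $s_2$,
and hence the same $s_1$ and $s_3$. They have the same $s_4$ because its
coefficient in \eqref{2.2} is $s_*e^{-\pi i(\alpha-\beta)}\neq0$.

Consequently $R=\tilde\Psi_k\Psi_k^{-1}$ does not depend on $k$, and
$R(e^{\pi i}\xi)=\sigma_3R(\xi)\sigma_3$ by \eqref{2.1}. So $R$ is
single-valued, tends to $I$ at infinity, and has at most a pole at the regular
singular point $0$. If it has no pole, then $R=I$ and
$\tilde{\mathcal{A}}=\mathcal{A}$.

Suppose that $R=R_0\xi^{-n}+\cdots$ with $n\ge1$ and $R_0\ne0$. From
$R_\xi=\tilde{\mathcal{A}}R-R\mathcal{A}$ we get $-nR_0=\alpha[\sigma_3,R_0]$.
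Hence $2\alpha=\pm n$, and $R_0\mathbf{e}\ne0$ for the coordinate vector
$\mathbf{e}$ with $\alpha\sigma_3\mathbf{e}=\frac n2\mathbf{e}$. As $n/2$ is the
larger exponent at $0$, the two systems have unique solutions $f$ and
$\tilde f$ of the form $\xi^{n/2}(\mathbf{e}+O(\xi))$. The operator
$(Tf)(\xi)=\sigma_3f(e^{\pi i}\xi)$ acts on both solution spaces and commutes
with multiplication by $R$. By uniqueness, $f$ and $\tilde f$ are eigenvectors
of $T$ with the same eigenvalue. So is
$Rf=\xi^{-n/2}(R_0\mathbf{e}+O(\xi))$, which is independent of $\tilde f$.
Thus $T$ is a scalar for the second system. But $T\tilde f_4\propto\tilde f_0$
by \eqref{2.1}, so $\tilde f_4\propto\tilde f_0$. By \eqref{3.1} this means
$s_*=0$, a contradiction.
\end{proof}

\subsection{The linear system at a zero}
Put $h=\rp\rq$. By \eqref{1.2} we have $y'=\rp\rv-\rq\ru$ and
\begin{equation}\label{3.3}
\begin{split}
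y''&=2(x+y)(\beta+2xy+y^2)-4\alpha y-2h,\\
h'&=2\alpha y'+\beta+2xy+y^2 .
\end{split}
\end{equation}
Unlike P$_\mathrm{IV}$, this system is regular at $y=0$. Set
$\mu=\alpha-\beta+\frac32$ and $\tau=x^2/2$. For a given pair $(x,A)$, consider
\eqref{1.1} with
\begin{equation}\label{3.4}
(\ru,\rp,\rv,\rq)=(0,1,\beta,h),\qquad h=-Ax^3+(2\alpha+1-\tfrac23\mu)x .
\end{equation}
These values are compatible with the definition of $\beta$, and give $y=0$,
$y'=\beta$. With $a=\frac12\xi^3+x\xi+\alpha\xi^{-1}$, the first component
$\psi$ of a vector solution satisfies
$\psi_{\xi\xi}=(a^2+a_\xi-\beta\xi^2-h)\psi$. Put $\xi=x^{1/2}\lambda$ and
\begin{equation}\label{3.5}
U=\lambda(\lambda^2+2),\qquad \rho^2=U^2+4A .
\end{equation}
The equation becomes
\begin{equation}\label{3.6}
\psi_{\lambda\lambda}=\bigl(\tau^2\rho^2+2\mu\tau(\lambda^2+\tfrac23)
+\alpha(\alpha-1)\lambda^{-2}\bigr)\psi .
\end{equation}
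Under $\zeta=\lambda^2$ we have $w=\lambda\rho$ and
$\zeta^{-1}w\,d\zeta=2\rho\,d\lambda$.

Let $\psi_k$ be the first component of $f_k$. For odd $k$ we have
$\psi_k\sim e^{g}$. For even $k$, inserting the asymptotic expansion into the
first row of \eqref{1.1} gives $\psi_k\sim-i\xi^{-3}e^{-g}$. Thus, in
$D_{k-1}$, $D_k$ and $D_{k+1}$,
\begin{equation}\label{3.7}
\psi_k\sim\begin{cases}c_+E_+,&k\text{ odd},\\c_-E_-,&k\text{ even},\end{cases}
\qquad
E_\pm=\lambda^{-3/2\pm\mu}\exp\bigl(\pm\tau(\tfrac14\lambda^4+\lambda^2)\bigr),
\end{equation}
where $c_\pm\ne0$ do not depend on $k$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Progressive paths, WKB analysis}\label{sc4}

In Sections \ref{sc4} and \ref{sc5} we fix $\phi\in(-\pi/4,0)$ and write
\[
\theta=-2\phi,\qquad\theta_0=\arg A,\qquad\theta_1=-\arg(A_0-A).
\]
By Proposition \ref{prop7.2}, at $A=A_\phi$ both $\theta_0$ and $\theta_1$ lie
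in $(0,\pi/2)$, and
\begin{equation}\label{4.1}
0<2\theta-\theta_0<\tfrac\pi2<2\theta+\theta_1<\pi .
\end{equation}
We identify the half-plane $\im\lambda>0$ with the $\zeta$-plane slit along
$[0,\infty)$, and introduce three paths in it (Figure \ref{paths}):
\begin{itemize}
\item[$\gamma_{31}$:] the vertical line from $\zeta=-2-i\infty$ to
$\zeta=-2+i\infty$;
\item[$\gamma_{30}$:] the vertical half-line from $\zeta=-\frac23-i\infty$ to
$\zeta=-\frac23$, followed by the half-line $\zeta=-\frac23+re^{\pi i/4}$,
$r\ge0$;
\item[$\gamma_{40}$:] the line from $\lambda=-\infty+i\epsilon$ to
$\lambda=+\infty+i\epsilon$, with a small fixed $\epsilon>0$.
\end{itemize}
Since $\arg\xi=\frac12(\arg x+\arg\zeta)$, the path $\gamma_{jk}$ starts in
$D_j$ and ends in $D_k$ whenever $-\pi/4<\arg x<0$.

\begin{figure}[htb]
\begin{center}
\unitlength=0.9mm
\begin{picture}(100,46)(-58,-23)
\put(-50,0){\circle*{1.3}}\put(-30,0){\circle*{1.3}}
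\put(-10,0){\circle*{1.3}}\put(0,0){\circle*{1.3}}
\put(-52,-6){$\zeta_5$}\put(-32,-6){$\zeta_3$}
\put(-12,-6){$\zeta_1$}\put(2,-1.5){$0$}
\thicklines
\put(-40,-20){\vector(0,1){40}}
\put(-20,-20){\line(0,1){20}}
\put(-20,0){\vector(1,1){20}}
\qbezier(35,-7)(-43,0)(35,7)
\put(35,7){\vector(1,0){2}}
\put(-48,17){$\gamma_{31}$}\put(2,17){$\gamma_{30}$}\put(28,10){$\gamma_{40}$}
\end{picture}
\end{center}
\caption{The paths in the $\zeta$-plane, with the zeros for real $A$}
\label{paths}
\end{figure}

\begin{lem}\label{lem4.1}
If $\epsilon$ is small enough, the following holds.
\par
$(1)$ For $A$ on the segment from $A_\phi$ to $\re A_\phi$, the polynomial
$\rho^2$ has no zero on the three paths.
\par
$(2)$ There is $c>0$ such that, for $A=A_\phi$, each path carries a continuous
branch of $\rho$ with $|\arg(e^{2i\phi}\rho\,d\lambda)|\le\frac\pi2-c$.
\end{lem}

\begin{proof}
We first take $\epsilon=0$. We have $4\rho^2d\lambda^2=Q\,d\zeta^2$, where
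\[
Q=(\zeta+2)^2+\frac{4A}{\zeta}
=\frac{(\zeta+\frac23)^2(\zeta+\frac83)}{\zeta}-\frac{4(A_0-A)}{\zeta}.
\]
Write $\rho^2$ in the first row below, and $Q\,(d\zeta/dr)^2$ in the other rows,
as $Q_1+Q_2$. Put $\vartheta=-\arg(-\zeta)$ and $\vartheta'=\arg(\zeta+\frac83)$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ll|ll}
&Q_1&Q_2&\arg Q_1&\arg Q_2\\ \hline
\lambda=r&r^2(r^2+2)^2&4A&0&\theta_0\\
\zeta=-2+ir&r^2&-4A/\zeta&0&\theta_0+\vartheta\\
\zeta=-\frac23-ir&r^2(\zeta+\frac83)/\zeta&4(A_0-A)/\zeta
&\pi+\vartheta+\vartheta'&\pi+\vartheta-\theta_1\\
\zeta=-\frac23+re^{\pi i/4}&-r^2(\zeta+\frac83)/\zeta&-4i(A_0-A)/\zeta
&\vartheta+\vartheta'&\frac\pi2+\vartheta-\theta_1
\end{array}
\]
In the second row $|\vartheta|<\frac\pi2$. In the third, $r\ge0$ and
$\vartheta,\vartheta'\in(-\frac\pi2,0]$. In the fourth, $r\ge0$,
$\vartheta\in[0,\frac{3\pi}4)$ and $\vartheta'\in[0,\frac\pi4)$.

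On the segment in (1) we have $\theta_0,\theta_1\in[0,\frac\pi2)$. So in every
row $Q_2\ne0$ and the two listed arguments differ by less than $\pi$. Therefore
$Q_1+Q_2\ne0$, and its argument lies between the two listed ones. This
proves (1).

Now let $A=A_\phi$. In every row $\arg Q_1\in[0,\pi]$, so
$|\arg Q_1-2\theta|<\pi$. By \eqref{4.1}, also $|\arg Q_2-2\theta|<\pi$ in every
row. Hence
\[
|\arg e^{4i\phi}(Q_1+Q_2)|<\pi .
\]
The bound is uniform in $r$, because $Q_1$ dominates as $|r|\to\infty$. Taking
square roots gives (2) on each straight piece. At the corner of $\gamma_{30}$
we have $Q=6(A_0-A)$, so one branch satisfies
\[
\arg(e^{2i\phi}Q^{1/2})=-\tfrac12(2\theta+\theta_1)\in(-\tfrac\pi2,-\tfrac\pi4).
\]
Its products with the incoming direction $i$ and the outgoing direction
$e^{\pi i/4}$ both have positive real part. So the same branch serves both
pieces.

Finally, $\rho^2(r+i\epsilon)/\rho^2(r)\to1$ as $\epsilon\to0$, uniformly for
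real $r$ and $A$ on the segment. Thus (1) and (2) persist for small
$\epsilon>0$.
\end{proof}

Define
\[
\Lambda=\tau\rho+\mu\frac{\lambda^2+\frac23}{\rho},\qquad
\Xi=\rho^{-1/2}\exp\int^\lambda\Lambda\,d\lambda .
\]
On the paths $\Lambda=\tau\rho(1+O(\tau^{-1}\lambda^{-4}))$. By
Lemma \ref{lem4.1} there are $\tau_\infty,c_1>0$ such that
$\re\int^\lambda\Lambda\,d\lambda$ increases from $-\infty$ to $+\infty$ along
each path whenever
\begin{equation}\label{4.2}
|\tau|>\tau_\infty,\qquad|\arg\tau-2\phi|<c_1,\qquad|A-A_\phi|<c_1 .
\end{equation}
The next statement is the Liouville--Green approximation \cite[Chapter 6]{O}.
We include its proof.

\begin{prop}\label{prop4.2}
Under \eqref{4.2}, on each path equation \eqref{3.6} has a solution
$\psi=\Xi\,(1+\varepsilon)$, where $\varepsilon=O(\tau^{-1})$ uniformly on the
whole path and $\varepsilon\to0$ at its initial end.
\end{prop}

\begin{proof}
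The potential in \eqref{3.6} is $\Lambda^2+V$, with $V=O(\lambda^{-2})$ on the
path, uniformly under \eqref{4.2}. Put $\eta=\int^\lambda\Lambda\,d\lambda$ and
$\psi=\Lambda^{-1/2}e^{\eta}m$. Then $m_{\eta\eta}+2m_\eta=Wm$, where
\[
W\,d\eta=\bigl(V\Lambda^{-1}-\Lambda^{-1/2}(\Lambda^{-1/2})_{\lambda\lambda}\bigr)
d\lambda=O(\tau^{-1}\lambda^{-5})\,d\lambda .
\]
This equation follows from the Volterra equation
\[
m(\eta)=1+\frac12\int^{\eta}\bigl(1-e^{2(\eta'-\eta)}\bigr)W(\eta')m(\eta')\,d\eta',
\]
the integral being taken along the path from its initial end. Since
$\re\eta'\le\re\eta$, iteration gives a solution with
$|m-1|\le\exp(\int^\eta|W\,d\eta'|)-1$. It remains to replace $\Lambda^{-1/2}$
by $(\tau\rho)^{-1/2}$ and drop the constant factor.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Direct monodromy problem}\label{sc5}

\begin{prop}\label{prop5.1}
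Uniformly under \eqref{4.2}, the Stokes coefficients of \eqref{1.1} with the
values \eqref{3.4} satisfy
\begin{align*}
1+s_1s_2&=\exp\bigl(-\tfrac12\tau J_\ca(A)+\tfrac23\pi i(\alpha-\beta)\bigr)
(1+O(\tau^{-1})),\\
X&=\exp\bigl(-\tfrac12\tau J_\cb(A)\bigr)(1+O(\tau^{-1})).
\end{align*}
\end{prop}

\begin{proof}
Let $\mathcal{E}=\{\im\lambda>0,\ |\lambda|>r_0\}$ with $r_0$ large. In
$\mathcal{E}$ we have $\rho=\pm(\lambda^3+2\lambda)+O(\lambda^{-3})$. Hence every
branch of $\Xi$ in $\mathcal{E}$ is a constant multiple of one of two functions
$\Xi_\pm\sim E_\pm$. The function $E_+$ decays in $D_k$ for odd $k$, and $E_-$
for even $k$. Since $\Xi$ decays at the initial end of each path and grows at
the other end, analytic continuation has the following effect, with certain
constants $M_{jk}$:
\[
\gamma_{30}:\ \Xi_+\mapsto M_{30}\Xi_+,\qquad
\gamma_{31}:\ \Xi_+\mapsto M_{31}\Xi_-,\qquad
\gamma_{40}:\ \Xi_-\mapsto M_{40}\Xi_+ .
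\]
The solution of Proposition \ref{prop4.2} on $\gamma_{jk}$ decays in $D_j$, so it
is a multiple of $\psi_j$. By \eqref{3.7}, at the final ends of the three paths
\[
\frac{\psi_3}{E_+}=c_+M_{30},\qquad
\frac{\psi_3}{E_-}=c_+M_{31},\qquad
\frac{\psi_4}{E_+}=c_-M_{40},
\]
respectively, up to factors $1+O(\tau^{-1})$. By \eqref{3.1} and \eqref{3.7} the
same three quotients tend to $c_+(1+s_1s_2)$, $c_-s_2$ and $c_+s_*$. Therefore
\begin{equation}\label{5.1}
1+s_1s_2=M_{30}(1+O(\tau^{-1})),\qquad X=s_2s_*=M_{31}M_{40}(1+O(\tau^{-1})).
\end{equation}

Let $\cc_1$ be the loop obtained by closing $\gamma_{30}$ within $\mathcal{E}$.
Let $\cc_2$ be the loop consisting of $\gamma_{31}$ followed by $\gamma_{40}$,
joined and closed within $\mathcal{E}$. Both start at a point $\lambda_*\in
\mathcal{E}$ of the imaginary axis, with the branch $\rho\sim\lambda^3$. Then
$M_{30}$ and $M_{31}M_{40}$ are the multipliers of $\Xi$ along $\cc_1$ and
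$\cc_2$. They equal
\[
e^{-\pi iN_j/2}\exp\int_{\cc_j}\Lambda\,d\lambda\qquad(j=1,2),
\]
where $N_j$ is the sum of the winding numbers of $\cc_j$ about the zeros of
$\rho^2$. By Lemma \ref{lem4.1}\,(1), in a neighbourhood of the segment from
$A_\phi$ to $\re A_\phi$ the numbers $N_j$ are constant and the integrals are
holomorphic in $A$. So we may compute them for real $A$.

For such $A$ the zeros in the upper half-plane are $\lambda_j=i\sqrt{-\zeta_j}$,
$j=1,3,5$. The paths $\gamma_{40}$, $\gamma_{30}$, $\gamma_{31}$ cross the
imaginary axis once each, from left to right, in the intervals $(0,\lambda_1)$,
$(\lambda_1,\lambda_3)$, $(\lambda_3,\lambda_5)$, respectively. Thus $\cc_1$
goes anticlockwise round $[\lambda_3,\lambda_5]$ on the upper sheet, that is,
$\cc_1=-\ca$ and $N_1=2$.

The first part of $\cc_2$ goes round $\lambda_5$ and the second round all three
zeros, so $N_2=4$. Contract both parts on to the imaginary axis, and write the
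integrals with the branch of $\Lambda$ on the upper sheet. The first part
descends on the upper sheet and returns on the lower one, and gives
$2\int_{\lambda_*}^{\lambda_5}$. The second descends on the lower sheet and
returns on the upper one. Its contributions from the two shores of the cut
$[\lambda_3,\lambda_5]$ cancel, and it gives
$2\int_{\lambda_1}^{\lambda_3}+2\int_{\lambda_5}^{\lambda_*}$. The sum is
$2\int_{\lambda_1}^{\lambda_3}=-\int_\cb$.

Finally $\Lambda\,d\lambda=\tau\rho\,d\lambda+\frac13\mu\,dU/\rho$. By
Proposition \ref{prop7.1}\,(3),
\[
\int_\ca\Lambda\,d\lambda=\tfrac12\tau J_\ca(A)-\tfrac23\pi i\mu,\qquad
\int_\cb\Lambda\,d\lambda=\tfrac12\tau J_\cb(A).
\]
Insert these values into \eqref{5.1}, and note that
$-e^{2\pi i\mu/3}=e^{2\pi i(\alpha-\beta)/3}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the main results}\label{sc6}

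\subsection{Location of the zeros}
Let $\phi$ and $\mathbf{s}$ be as in Theorem \ref{thm2.1}.

\begin{prop}\label{prop6.1}
Let $\kappa_1>0$. Suppose that $\tau_*\in-\chi_-+\mathcal{L}$, that
$|\im e^{-2i\phi}\tau_*|\le\kappa_1$, and that $\re e^{-2i\phi}\tau_*$ is
sufficiently large. Then there are
\[
\tau_0=\tau_*+O(\tau_*^{-1}),\qquad A=A_\phi+O(\tau_*^{-1})
\]
such that $y(\mathbf{s},x)$ is given by the solution of \eqref{1.2} with the
initial values \eqref{3.4} at $x=(2\tau_0)^{1/2}$. The implied constants do not
depend on $\tau_*$.
\end{prop}

\begin{proof}
Put $L_\ca=\ln(1+s_1s_2)-\frac23\pi i(\alpha-\beta)$ and $L_\cb=\ln X$, so that
$2\pi i\chi_-=\Omega_\ca L_\cb-\Omega_\cb L_\ca$. Changing the branches of the
logarithms moves $\chi_-$ through its whole class modulo $\mathcal{L}$. Choose
them so that $\chi_-=-\tau_*$. The Legendre relation
\begin{equation}\label{6.1}
\Omega_\cb J_\ca-\Omega_\ca J_\cb=-4\pi i
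\end{equation}
of Proposition \ref{prop7.1} then gives
$\Omega_\ca(L_\cb+\frac12\tau_*J_\cb)=\Omega_\cb(L_\ca+\frac12\tau_*J_\ca)$.
Hence there is a number $B$ with
\begin{equation}\label{6.2}
L_\cc+\tfrac12\tau_*J_\cc+B\Omega_\cc=0\qquad(\cc=\ca,\cb).
\end{equation}
Now $\re L_\cc$ does not depend on the branch, and $\re\tau_*J_\cc$ is bounded
by the Boutroux equations \eqref{2.3}. So $\re B\Omega_\ca$ and
$\re B\Omega_\cb$ are bounded. Since $\Omega_\cb/\Omega_\ca$ is not real, $B$ is
bounded independently of $\tau_*$.

By Proposition \ref{prop5.1}, the system with the values \eqref{3.4} has the
prescribed $1+s_1s_2$ and $X$ if
\[
\tfrac12\tau J_\cc(A)+L_\cc=\varepsilon_\cc(\tau,A)\qquad(\cc=\ca,\cb),
\]
where $\varepsilon_\cc=O(\tau^{-1})$ are certain continuous functions.
Substitute
\[
\tau=\tau_*+d_1,\qquad A=A_\phi+(B+d_2)/\tau_*,\qquad|d_1|,|d_2|\le1 .
\]
These values satisfy \eqref{4.2}. By \eqref{6.2} and $J_\cc'=2\Omega_\cc$, the
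equations become
\[
\tfrac12J_\cc\,d_1+\Omega_\cc\,d_2=O(\tau_*^{-1})\qquad(\cc=\ca,\cb),
\]
with right-hand sides continuous in $(d_1,d_2)$. The linear map on the left is
invertible by \eqref{6.1}. Brouwer's fixed point theorem gives a solution with
$d_1,d_2=O(\tau_*^{-1})$.

Since $1+s_1s_2\ne0$, the numbers $1+s_1s_2$ and $X$ determine $s_2s_3$. By
Proposition \ref{prop3.1} the solution of P$_\mathrm{IV}$ so obtained is
$y(\mathbf{s},x)$.
\end{proof}

In particular, the argument shows that $y(\mathbf{s},x)$ exists and is unique
under the hypotheses of Theorem \ref{thm2.1}.

\subsection{Proof of Theorem \ref{thm2.1}}
Put $y=xY$, $y'=x^2Z$, $h=x^3H$. In the variable $\tau$, system \eqref{3.3} reads
\begin{equation}\label{6.3}
\begin{split}
Y_\tau&=Z-\tfrac12Y\tau^{-1},\\
Z_\tau&=2Y(Y+1)(Y+2)-2H+(\beta+\beta Y-2\alpha Y-Z)\tau^{-1},\\
H_\tau&=\tfrac12(2\alpha Z+2Y+Y^2-3H)\tau^{-1}+\tfrac14\beta\tau^{-2}.
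\end{split}
\end{equation}
If the terms containing $\tau^{-1}$ and $\tau^{-2}$ are omitted, the system has
the solution $(\fP,\fP',-A_\phi)$, because
$\fP''=2\fP(\fP+1)(\fP+2)+2A_\phi$. Its value at $0$ is $(0,0,-A_\phi)$.

Let $x$ satisfy \eqref{2.5} with $\chi=\chi_-$, and let $\tau_*$ be a point of
$-\chi_-+\mathcal{L}$ nearest to $\tau=x^2/2$. Then $\tau-\tau_*$ is bounded, so
Proposition \ref{prop6.1} applies. By \eqref{3.4},
\[
(Y,Z,H)(\tau_0)=(0,0,-A_\phi)+O(t^{-1}).
\]
The point $\tau-\tau_0$ can be joined to $0$ by a path of bounded length whose
distance from $\mathcal{P}$ is bounded below. On this path $\fP$ and $\fP'$ are
bounded, and the omitted terms of \eqref{6.3} are $O(t^{-1})$ as long as
$(Y,Z,H)$ stays within distance $1$ of $(\fP,\fP',-A_\phi)$. For large $t$,
Gronwall's inequality shows that it does so on the whole path, and that
\[
Y(\tau)=\fP(\tau-\tau_0)+O(t^{-1})=\fP(\tau-\tau_*)+O(t^{-1})
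=\fP(\tau+\chi_-)+O(t^{-1}).
\]
This is the first form of \eqref{2.4}.

The functions $\fP'$ and $\fP''$ have no common zero. So for $z$ in a compact
set free of poles and for small $r$, the image under $\fP$ of the disc of radius
$r$ about $z$ contains the disc of radius $cr^2$ about $\fP(z)$, with $c>0$
independent of $z$ and $r$. This gives the second form. \qed

\subsection{Proofs of Theorems \ref{thm2.2} and \ref{thm2.3}}\label{ssc6.3}
We use two symmetries of \eqref{1.1} and \eqref{1.2}, both checked by
substitution.

First replace $x,\ru,\rp,\rv,\rq,\alpha,\beta$ by their complex conjugates. The
new system has the recessive solutions
$\tilde f_k(\xi)\propto\overline{f_{4-k}(e^{\pi i}\bar\xi)}$. By \eqref{3.2},
$\tilde s_1\tilde s_2=\overline{s_2s_3}$ and
$\tilde s_2\tilde s_3=\overline{s_1s_2}$. Moreover $A_{-\phi}=\overline{A_\phi}$,
and
\[
\Omega_\ca(\bar A)=-\overline{\Omega_\ca(A)},\qquad
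\Omega_\cb(\bar A)=\overline{\Omega_\cb(A)},\qquad
\fP(\bar z;\bar A)=\overline{\fP(z;A)} .
\]
Apply Theorem \ref{thm2.1} to the new system in the direction $-\phi$ and
conjugate the result. This is Theorem \ref{thm2.2}.

Next let $\omega=e^{\pi i/4}$ and put
\[
\tilde x=-ix,\qquad
(\tilde\ru,\tilde\rp,\tilde\rv,\tilde\rq)
=(\omega^3\rv,\omega\rq,\omega^3\ru,\omega\rp),\qquad
(\tilde\alpha,\tilde\beta)=(-\alpha,-\beta).
\]
Then $\tilde y/\tilde x=y/x$ and
$\tilde f_k(\xi)\propto\sigma_1f_{k+1}(\omega\xi)$. By \eqref{3.2},
$\tilde s_k\tilde s_{k+1}=s_{k+1}s_{k+2}$. Apply this substitution $n$ times
(its inverse if $n<0$), and use $A_{\phi-\pi n/2}=A_\phi$. Theorems
\ref{thm2.1} and \ref{thm2.2} then give the leading term
$\fP(\frac12(-1)^nx^2+\tilde\chi)$ for $y/x$, where
\[
\tilde\chi=\frac1{2\pi i}(\Omega_\ca\ln X_n-\Omega_\cb\ell_n)
+(-1)^n\frac{\Omega_\cb}3(\alpha-\beta).
\]
As $\fP$ is even, the phase shift is $(-1)^n\tilde\chi=\chi_n$. This proves
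Theorem \ref{thm2.3}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Boutroux equations}\label{sc7}

\subsection{Periods}
Let $F(A)=A\,{}_2F_1(\frac13,\frac23;2;A/A_0)$, so that
$F'(A)={}_2F_1(\frac13,\frac23;1;A/A_0)$. By Euler's integral,
\begin{equation}\label{7.1}
F'(A)=\frac{\sqrt3}{2\pi}\int_0^1\frac{ds}{s^{1/3}(1-s)^{2/3}(1-sA/A_0)^{1/3}},
\qquad\frac{F(A)}A=\int_0^1F'(sA)\,ds .
\end{equation}
The function $F$ is holomorphic off $[A_0,\infty)$ and has a finite positive
limit at $A_0$. We keep the notation \eqref{3.5} and lift the cycles by
$\zeta=\lambda^2$.

\begin{prop}\label{prop7.1}
For $A\in\mathcal{D}_0$ we have $J_\cc'(A)=2\Omega_\cc(A)$ and
\par
$(1)$ $J_\ca(A)=2\pi iF(A)$ and $J_\cb(A)=c_0F(A_0-A)$, with a constant $c_0>0$;
\par
$(2)$ $\Omega_\cb(A)J_\ca(A)-\Omega_\ca(A)J_\cb(A)=-4\pi i$;
\par
$(3)$ $\int_\ca dU/\rho=-2\pi i$ and $\int_\cb dU/\rho=0$.
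\end{prop}

\begin{proof}
The first formula follows by differentiation under the integral sign. Direct
calculation gives
\[
A(27A-8)\frac{\partial^2\rho}{\partial A^2}+6\rho
=\frac{\partial}{\partial\lambda}\,
\frac{(\frac32\lambda^4+6\lambda^2+4)U-3A\lambda}{\rho}.
\]
Hence $J_\cc(A)=2\int_\cc\rho\,d\lambda$ solves the hypergeometric equation
\begin{equation}\label{7.2}
A(A_0-A)J''=\tfrac29J .
\end{equation}
Its exponents at $0$ are $0$ and $1$, and the solutions vanishing at $0$ are the
multiples of $F$. The equation is invariant under $A\mapsto A_0-A$.

As $A\to0$ we have $w\to\zeta(\zeta+2)$ on the upper sheet. So
\[
J_\ca(A)\to0,\qquad\Omega_\ca(A)\to\pi i,\qquad
J_\cb(A)\to2\int_{-2}^0(\zeta+2)\,d\zeta=4 .
\]
As $A\to A_0$ the interval $[\zeta_3,\zeta_1]$ shrinks to a point, and
$J_\cb(A)\to0$. This proves (1).

The left side of (2) is a Wronskian of \eqref{7.2}, hence constant. Its limit as
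$A\to0$ is $-4\pi i$, since $J_\ca(A)=O(A)$ and $\Omega_\cb(A)=O(\ln A)$.

The periods of $dU/\rho=d\ln(\rho+U)$ lie in $2\pi i\mathbb{Z}$, so they do not
depend on $A$. As $A\to0$ we have $\rho\to U$ on $\ca$, and $\ca$ goes clockwise
round the simple zero $i\sqrt2$ of $U$. For real $A$ the period along $\cb$ is
real, and therefore zero. This proves (3).
\end{proof}

\subsection{Existence and uniqueness}
As before, $\theta_0=\arg A$ and $\theta_1=-\arg(A_0-A)$.

\begin{prop}\label{prop7.2}
For $\phi\notin\frac\pi4\mathbb{Z}$, equations \eqref{2.3} have a unique
solution $A_\phi\in\mathcal{D}_0$. It satisfies $A_{\phi+\pi/2}=A_\phi$ and
$A_{-\phi}=\overline{A_\phi}$. If $\theta=-2\phi\in(0,\pi/2)$, then at $A_\phi$
we have $\theta_0,\theta_1\in(0,\pi/2)$, and \eqref{4.1} holds.
\end{prop}

\begin{proof}
By Proposition \ref{prop7.1}\,(1), equations \eqref{2.3} say that
\[
e^{2i\phi}F(A)\in\mathbb{R},\qquad e^{2i\phi}F(A_0-A)\in i\mathbb{R}.
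\]
They are invariant under $\phi\mapsto\phi+\pi/2$ and under
$(\phi,A)\mapsto(-\phi,\bar A)$. They have no solution in $(0,A_0)$, where both
values of $F$ are positive.

Let $\im A>0$. Then $\theta_0$ and $\theta_1$ are the angles at $0$ and $A_0$ of
the triangle with vertices $0,A_0,A$. For $0<s<1$ we have
$-\theta_1<\arg(1-sA/A_0)<0$. So by \eqref{7.1} the arguments of $F'(A)$ and
$F(A)/A$ lie in $(0,\theta_1/3)$. In the same way the arguments of $F'(A_0-A)$
and $F(A_0-A)/(A_0-A)$ lie in $(-\theta_0/3,0)$. Thus $\Theta_0=\arg F(A)$ and
$\Theta_1=-\arg F(A_0-A)$ satisfy
\begin{equation}\label{7.3}
\theta_0<\Theta_0<\theta_0+\tfrac13\theta_1,\qquad
\theta_1<\Theta_1<\theta_1+\tfrac13\theta_0 .
\end{equation}
The equations become $\Theta_0\equiv-2\phi$, $\Theta_1\equiv\frac\pi2+2\phi$
modulo $\pi$. Since $0<\Theta_0+\Theta_1<\frac43\pi$, they force
$\Theta_0+\Theta_1=\frac\pi2$. So a solution with $\im A>0$ requires
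$-2\phi\in(0,\frac\pi2)$ modulo $\pi$. By conjugation, one with $\im A<0$
requires $2\phi\in(0,\frac\pi2)$ modulo $\pi$. It therefore suffices to take
$\theta=-2\phi\in(0,\frac\pi2)$ and to solve
\begin{equation}\label{7.4}
\Theta_0=\theta,\qquad\Theta_1=\tfrac\pi2-\theta,\qquad\im A>0 .
\end{equation}

\emph{Bounds.} By \eqref{7.3}, any solution has $0<\theta_0<\theta$ and
$0<\theta_1<\frac\pi2-\theta$. Hence $2\theta-\theta_0>0$ and
$2\theta+\theta_1<\pi$. The upper bounds in \eqref{7.3} give
\[
2\theta-\theta_0<\theta+\tfrac13\theta_1<\tfrac\pi2,\qquad
\tfrac\pi2<\theta+\theta_1+\tfrac13\theta_0<2\theta+\theta_1 .
\]
This is \eqref{4.1}.

\emph{Existence.} Regard $\Theta_0$ and $\Theta_1$ as functions of
$(\theta_0,\theta_1)$ on the rectangle $[0,\theta]\times[0,\frac\pi2-\theta]$.
They extend continuously to the two sides through the origin, with
$\Theta_j=\theta_j$ there. Indeed, if $\theta_0\to0$ and $\theta_1$ has a
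positive limit, then $A\to A_0$. So $\Theta_0\to0$, while
$\Theta_1-\theta_1\to0$ by \eqref{7.3}. The other side is symmetric, and
\eqref{7.3} covers the origin.

Thus $\Theta_0-\theta$ is negative on the side $\theta_0=0$ and nonnegative on
the side $\theta_0=\theta$. Likewise $\Theta_1-\frac\pi2+\theta$ is negative on
$\theta_1=0$ and nonnegative on $\theta_1=\frac\pi2-\theta$. By the
Poincar\'e--Miranda theorem the two functions have a common zero. It lies on
neither side through the origin, so it solves \eqref{7.4}.

\emph{Uniqueness.} All solutions lie in the convex set
$\{\im A>0,\ 0<\re A<A_0\}$. On this set $\arg F'(A)\in(0,\frac\pi6)$ and
$\arg F'(A_0-A)\in(-\frac\pi6,0)$. Suppose that $A_1\ne A_2$ are solutions.
Integrating along $[A_1,A_2]$, we see that
\[
\frac{F(A_1)-F(A_2)}{F(A_0-A_2)-F(A_0-A_1)}
\]
is finite, nonzero, and has argument in $(0,\frac\pi3)$. But the numerator lies
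in $e^{i\theta}\mathbb{R}$ and the denominator in $ie^{i\theta}\mathbb{R}$. This
is a contradiction.
\end{proof}

\subsection{Poles of the elliptic function}
The following fact is used only to describe the holes in \eqref{2.5}. It is
\cite[Proposition 7.5]{Sh}, and the auxiliary functions in our proof are
essentially those of \cite[Proposition 7.4]{Sh}.

\begin{prop}\label{prop7.3}
For $A\in\mathcal{D}_0$ the poles of $\fP(z;A)$ are the points
$\pm\frac13\Omega_\cb(A)$ modulo periods.
\end{prop}

\begin{proof}
Modulo periods, $\fP$ has a double zero at $0$ and simple poles at
$\pm z_\infty$ with residues $\mp1$. The functions
$G_\pm=\fP'\pm\fP(\fP+2)$ satisfy $G_+G_-=4A\fP$, and $G_\pm$ has a double pole
at $\pm z_\infty$. So $G_+$ has a double pole at $z_\infty$, simple zeros at
$-z_\infty$ and $0$, and no other poles. By Abel's theorem $3z_\infty$ is a
period. For $0<A<A_0$ the numbers $z_\infty=\int_0^\infty d\zeta/w$ and
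$\Omega_\cb(A)$ are real, while $\Omega_\ca(A)$ is purely imaginary. Hence
$z_\infty\equiv\pm\frac13\Omega_\cb(A)$. By continuity this holds throughout
$\mathcal{D}_0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
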